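# A one-page proof of the infinitesimal rigidity of convex polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Legendre–Cauchy–Dehn theorem: every convex polyhedron in $\mathbb R^3$, with its faces triangulated by diagonals in any way, is infinitesimally rigid. The proof uses Cramer's rule once and takes the maximum of a finite set of numbers. It needs no Euler formula, sign counting, angles or quadratic forms, and non-triangular faces require no separate treatment.

## 1. The theorem and earlier proofs

Let $P\subset\mathbb R^3$ be a compact convex polyhedron with non-empty interior and vertex set $V$. Divide each non-triangular face into triangles by non-crossing diagonals. Call these diagonals and the edges of $P$ *bars*, and call two vertices *neighbours* if a bar joins them.

A *velocity field* assigns a vector $q_w\in\mathbb R^3$ to each $w\in V$. Put
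$$s(u,w)=\langle q_u-q_w,\;u-w\rangle .$$
This is half the rate of change of the squared distance between $u$ and $w$. The field is a *flex* if $s$ vanishes on every bar. It is *trivial* if $q_w=Aw+b$ for all $w$, with $A$ skew-symmetric and $b\in\mathbb R^3$. Adding a trivial field changes none of the numbers $s(u,w)$.

> **Theorem (Legendre–Cauchy–Dehn).** Every flex of $P$ is trivial.

This is the main theorem of Izmestiev [8, Theorem 3.4], in the strong form for non-simplicial polyhedra given in [8, §3.8]. It includes the version in which the faces move as rigid plates, since such a motion preserves the lengths of all diagonals.

### Earlier proofs

Dehn [4] first proved the theorem. Alexandrov [1] allowed triangulated faces and extra vertices on the edges; see also Whiteley [17]. There are three main approaches.

**Counting signs.** The Legendre–Cauchy argument [2, 6] finds at least four sign changes around each vertex at which some dihedral angle varies. It then contradicts Euler's formula for the subgraph of edges with non-zero sign.

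The simplest complete proof I know is Pak's [10], which builds on ideas of Trushkina and Schramm. It partially orients the edges and defines a number of "inversions" by a rule with five cases. Two lemmas, each proved by enumerating cases, bound the inversions in a triangle and around a vertex. Euler's formula is then applied to a component of what remains when the motionless triangles are deleted. That proof uses only the signs of the velocity components along the edges. It is written for simplicial polyhedra, and the details of the general case are omitted.

**Quadratic inequalities.** Weyl [16] and Filliman [5] use mixed volumes. Schlenker [14] uses a positivity theorem for deformations of spherical polygons. Izmestiev [8] uses the second variation of the discrete Hilbert–Einstein functional and finds the signature of a Hessian at each vertex.

**Convex caps.** A projective map sends one vertex to infinity and turns the polyhedron into a cap. Kann [9] works with such caps. In the proof of Izmestiev and Schlenker [7, 15], one introduces cone singularities along vertical lines under the cap and differentiates the cone angles. The resulting matrix is diagonally dominant.

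Sabitov [13] gives a further proof. I have seen only the abstract of that note, so it is not part of this comparison.

### What is new

The theorem is classical, and the contribution is the proof in Section 2. It has two ingredients.

1. A local identity, which follows directly from Cramer's rule.
2. A change in the velocity of a *single* vertex, which reduces the whole theorem to that identity at *one* other vertex.

Compared with the counting proofs, there is no global count, no auxiliary subgraph and no enumeration of zero patterns. Compared with the cap proof, there is no projective invariance, no singular metric and no trigonometry. No result from the literature is used beyond elementary linear algebra and convexity.

The proof has antecedents. Measuring distances from a distinguished point goes back to proofs of Cauchy's global theorem by Pogorelov [12] and by Senkin and Zalgaller (see [11]). Our choice of an extremal vertex is the usual ratio argument for a maximum principle, and it plays the role of diagonal dominance in [7, 15]. Identity (3) below expresses an equilibrium stress on a bipyramid. Connelly and Schlenker [3, §3] obtain the signs of that stress for strictly convex bipyramids from the Cauchy–Dehn argument; here they are read off from a formula.

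## 2. The proof

Write $[a,b,c]=\det(a,b,c)$.

**Lemma.** *Let $o$ and $v$ be distinct vertices. Suppose a velocity field satisfies $s(o,v)=0$, and $s=0$ on the sides of every triangle containing $v$. Then $s(o,w)\ge0$ for some neighbour $w$ of $v$.*

*Proof.* Put the origin at $v$, and subtract a constant field so that $q_v=0$. Then $q_o\perp o$, so $q_o=\omega\times o$ for some vector $\omega$. Subtracting the trivial field $w\mapsto\omega\times w$, we may assume $q_v=q_o=0$.

Let $w_1,\dots,w_k$ be the neighbours of $v$ in cyclic order, with indices modulo $k$. Choose the direction so that the normals $w_j\times w_{j+1}$ of the triangles at $v$ point inward. Write $q_j$ for the velocity of $w_j$. The hypothesis on these triangles says
$$\langle q_j,w_j\rangle=0,\qquad \langle q_j,w_{j+1}\rangle+\langle q_{j+1},w_j\rangle=0. \tag{1}$$
In particular $s(o,w_j)=-\langle q_j,o\rangle$.

Suppose the lemma fails. Then $\langle q_j,x\rangle>0$ for all $j$ when $x=o$, and hence also when $x$ is a nearby interior point of $P$. Fix such an interior point. By convexity,
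$$D_j:=[x,w_j,w_{j+1}]>0,\qquad C_j:=[w_{j-1},w_j,w_{j+1}]\ge0 .$$
Some $C_j$ is positive, because the triangles at $v$ do not all lie in one plane.

Expand $w_{j+1}$ in the basis $x,w_{j-1},w_j$ by Cramer's rule:
$$D_{j-1}\,w_{j+1}=C_j\,x-D_j\,w_{j-1}+[x,w_{j-1},w_{j+1}]\,w_j. \tag{2}$$
Take the inner product with $q_j$, divide by $D_{j-1}D_j$, and sum over $j$. By (1),
$$\sum_j\frac{C_j}{D_{j-1}D_j}\langle q_j,x\rangle
=\sum_j\left(\frac{\langle q_j,w_{j+1}\rangle}{D_j}-\frac{\langle q_{j-1},w_j\rangle}{D_{j-1}}\right)=0. \tag{3}$$
The left side is positive, a contradiction. ∎

*Proof of the Theorem.* Let $q$ be a flex.

**Step 1: $s$ vanishes on every pair of vertices.** Suppose not. Replacing $q$ by $-q$ if necessary, we find a vertex $o$ with $s(o,w)>0$ for some $w$. Since $o$ is a vertex of $P$, there is a non-empty open set of vectors $n$ with $\langle n,w-o\rangle>0$ for all vertices $w\ne o$. For such an $n$, consider the ratios
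$$\frac{s(o,w)}{\langle n,w-o\rangle},\qquad w\in V\setminus\{o\}.$$
No two of the vectors $w-o$ are parallel, so equality of two positive ratios is a non-trivial linear equation in $n$. Choose $n$ satisfying none of these finitely many equations. Then the largest ratio is positive and is attained at a single vertex $v$. Rescale $n$ so that this ratio equals $1$. Since $s(o,v)>0$, the vertex $v$ is not a neighbour of $o$.

Now replace $q_o$ by $q_o+n$, and leave all other velocities unchanged. This subtracts $\langle n,w-o\rangle$ from $s(o,w)$, so the new field satisfies
$$s(o,v)=0,\qquad s(o,w)<0\quad\text{for all } w\ne o,v .$$
The triangles containing $v$ do not contain $o$, so $s$ still vanishes on their sides. This contradicts the Lemma.

**Step 2: a field with $s\equiv0$ is trivial.** This is standard. Put the origin at a vertex, and subtract that vertex's velocity from the field. Then $s\equiv0$ gives $\langle q_u,w\rangle=-\langle q_w,u\rangle$ for all $u,w\in V$. Choose vertices $e_1,e_2,e_3$ forming a basis, and define $A$ by $Ae_i=q_{e_i}$. Then $A$ is skew-symmetric, and for every vertex $w$,
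$$\langle q_w,e_i\rangle=-\langle Ae_i,w\rangle=\langle Aw,e_i\rangle\qquad(i=1,2,3).$$
Hence $q_w=Aw$. ∎

## 3. Related rigidity statements

The proof of the Theorem is complete. This section shows that the same argument gives Alexandrov's extension. It also derives two companion results of [8] by classical correspondences.

### 3.1. Extra vertices on the edges

**Proposition (Alexandrov [1]).** *The Theorem remains true if $V$ also contains finitely many points inside edges of $P$, and $\partial P$ is triangulated in any way with vertex set $V$.*

*Proof.* The Lemma and its proof are unchanged, since the triangles at a point of $V$ are still not all coplanar.

In Step 1, let $o$ be a true vertex of $P$. Two vectors $w-o$ and $w'-o$ can now be parallel. In that case the nearer of $w,w'$ lies strictly between $o$ and the farther one. It therefore lies inside an edge of $P$, and that edge contains all three points. Consecutive points of $V$ on an edge have equal velocity components along the edge, so $s(o,w)=s(o,w')=0$. Thus the positive ratios can still be made distinct.

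Step 1 now gives $s(o,w)=0$ for every true vertex $o$ and every $w\in V$. This is all that Step 2 uses, provided the origin and $e_1,e_2,e_3$ are true vertices. ∎

### 3.2. Spherical and hyperbolic polyhedra

The following contains [8, Theorem 4.8]. The transfer used is the classical infinitesimal Pogorelov map.

**Corollary 1.** *A compact three-dimensional convex polyhedron in $\mathbb H^3$, or in an open hemisphere of $\mathbb S^3$, is infinitesimally rigid when its faces are triangulated by diagonals.*

*Proof.* Use the form $B\big((x,a),(y,c)\big)=\langle x,y\rangle+\varepsilon ac$ on $\mathbb R^3\times\mathbb R$, with $\varepsilon=1$ for the sphere and $\varepsilon=-1$ for the hyperboloid. In suitable coordinates the vertices are $X_w=\lambda_w(w,1)$. Here $\lambda_w>0$, and $w$ runs over the vertices of a Euclidean convex polyhedron with the same face structure.

Every tangent vector at $X_w$ has the form $Y_w=\lambda_w\big(q_w,-\varepsilon\langle q_w,w\rangle\big)$, and
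$$B(Y_u,X_w)+B(X_u,Y_w)=-\lambda_u\lambda_w\,s(u,w).$$
So if $Y$ preserves the bar lengths to first order, then $q$ is a flex, and $q_w=Aw+b$ by the Theorem. It follows that $Y_w=MX_w$, where $M(x,a)=(Ax+ab,\,-\varepsilon\langle b,x\rangle)$. The map $M$ is skew with respect to $B$, so it is an infinitesimal isometry. ∎

### 3.3. Gauss rigidity

The next statement is due to Alexandrov and is [8, Theorem 2.1]. Its duality with the Theorem is known [5, 8]; we include a direct derivation.

**Corollary 2.** *Let $Q_t=\{x:\langle x,\nu_i\rangle\le h_i+tu_i,\ 1\le i\le m\}$ for $t\ge0$. Assume that $Q_0$ is a compact convex polyhedron with non-empty interior and $m$ faces, with outer unit normals $\nu_i$. If the area of every face has derivative zero at $t=0$, then $Q_t=Q_0+ta$ for some vector $a$.*

*Proof.* Put the origin inside $Q_0$. The points $p_i=\nu_i/h_i$ are the vertices of the polar polyhedron $P$.

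The intersection point of any three face planes with independent normals moves affinely in $t$. Hence the normal fan of $Q_t$ is constant for small $t>0$. Subdivide it into simplicial cones without adding rays. For each such cone $\sigma$, spanned by $p_i,p_j,p_k$, the three corresponding planes meet in a vertex $x_\sigma+ty_\sigma$ of $Q_t$. Letting $t\to0$ gives $x_\sigma\in Q_0$. So the plane $\langle x_\sigma,\cdot\rangle=1$ supports $P$ and contains the triangle $p_ip_jp_k$. These triangles therefore triangulate $\partial P$.

Let $\sigma$ and $\tau$ be the triangles to the left and right of an oriented bar $p_ip_j$. The vector $y_\tau-y_\sigma$ is orthogonal to $p_i$ and $p_j$, so
$$y_\tau-y_\sigma=\mu_{ij}\,p_i\times p_j,\qquad \mu_{ij}=\mu_{ji}.$$
Up to sign, the vector area of the $i$-th face of $Q_t$ is $\frac12\sum_j(x_\sigma+ty_\sigma)\times(x_\tau+ty_\tau)$, summed over the bars at $p_i$. Differentiate at $t=0$ and add the telescoping sum $\frac12\sum_j(x_\tau\times y_\tau-x_\sigma\times y_\sigma)=0$. This gives
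$$0=\sum_j\frac{x_\sigma+x_\tau}{2}\times(y_\tau-y_\sigma)=\sum_j\mu_{ij}(p_i-p_j),$$
because $x\times(p_i\times p_j)=p_i-p_j$ whenever $\langle x,p_i\rangle=\langle x,p_j\rangle=1$. Consequently $\sum_{\text{bars}}\mu_{ij}\,s(p_i,p_j)=0$ for every velocity field on $P$.

There are $3m-6$ bars, by Euler's formula, which is used only here. By the Theorem, the linear map $\mathbb R^{3m}\to\mathbb R^{3m-6}$ sending a velocity field to the values of $s$ on the bars has a six-dimensional kernel. It is therefore onto, and all $\mu_{ij}$ vanish. Thus all the $y_\sigma$ equal one vector $a$, and $u_i=\langle a,\nu_i\rangle$ for every $i$. ∎
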